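\documentclass[a4paper,10pt]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}

\swapnumbers
\numberwithin{equation}{section}
\makeatletter
  \let\c@equation\c@subsection
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{mainlemma}[subsection]{Main lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title[A direct proof of the sharp weighted bound for fractional integrals]{A direct proof of the sharp weighted bound for fractional integrals in a space of homogeneous type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kairema's sharp $A_{p,q}$ bound for the fractional integral in a space of homogeneous type. The kernel is cut into two pieces according to which of the two weighted measures is the first to double. One piece, and the adjoint of the other, satisfy a pointwise inequality of Hedberg type, and the bound then follows from the maximal theorem. No dyadic cubes, sparse domination, testing conditions, extrapolation or reverse H\"older inequality are needed. A step function shows that the bound is optimal in every infinite space.
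\end{abstract}

\maketitle

\section{Introduction}

The model for the operators of this paper is the Riesz potential on $\R^n$,
\[I_\alpha f(x)=\int_{\R^n}|x-y|^{\alpha-n}f(y)\,dy,\qquad 0<\alpha<n.\]
Let $1<p<n/\alpha$ and $1/q=1/p-\alpha/n$. B. Muckenhoupt and R. L. Wheeden \cite{MW} identified the weights $w$ for which $I_\alpha$ maps $L^p(w^p)$ to $L^q(w^q)$ as those of the class $A_{p,q}$. Lacey, Moen, P\'erez and Torres \cite{LMPT} found the optimal quantitative form of their theorem:
\begin{equation}\label{eq:euclid}
\|I_\alpha\|_{L^p(w^p)\to L^q(w^q)}\lesssim [w]_{A_{p,q}}^{(1-\frac{\alpha}{n})\max\{1,\frac{p'}{q}\}}.
\end{equation}
A. Kairema \cite{K} extended \eqref{eq:euclid} to all spaces of homogeneous type, and showed that the exponent cannot be lowered in any such space with infinitely many points. Our purpose is to prove both parts of her theorem by elementary means.

\subsection{Earlier proofs}
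In \cite{LMPT} and \cite{K}, a two-weight testing theorem reduces the strong-type bound to two weak-type bounds, and these are obtained from an endpoint estimate by sharp extrapolation. In the metric setting, the testing theorem \cite{K2} and the sharp Buckley estimate behind the extrapolation both rest on systems of dyadic cubes.

Several other routes are known. Cruz-Uribe and Moen \cite{CM} showed that for $p<q$ the two-weight norm of $I_\alpha$ is comparable to the sum of two norms of the fractional maximal operator. Their proof relies on the testing theorem of Lacey, Sawyer and Uriarte-Tuero \cite{LSU}. Testing is also the basis of the estimates for sparse operators in \cite{FH} and, in spaces of homogeneous type, in \cite{Z}. Moen \cite{M} gave a short sparse proof of \eqref{eq:euclid} without testing or extrapolation, but only for $\min\{p'/q,q/p'\}\le 1-\alpha/n$. The elementary proofs in \cite{C} do not give the sharp exponent.

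Recently, Yang, Yuan and Zhang \cite{YYZ} proved \eqref{eq:euclid} without testing in the whole range, and even for matrix weights; a concise version of their method is in Liu and Wang \cite[Section 2]{LW}. One passes to dyadic grids, partitions each grid into chains adapted to the two functions in the bilinear form, and proves a packing estimate for the chains. Each chain is then handled by an embedding of Carleson type and the sharp reverse H\"older inequality.

\subsection{The present argument}
Put $v=w^q$ and $\sigma=w^{-p'}$. Given two points $x$ and $y$, we start from balls around them of radius comparable to their distance, and let the common radius grow. Either the $v$-measure of the ball around $x$ doubles first, or the $\sigma$-measure of the ball around $y$ does. This cuts the kernel into two halves, which are exchanged by duality. On the first half, all the scales with comparable $v$-measure can be absorbed into a single ball. A geometric series remains, and it is summed as in Hedberg's proof \cite{H} of the unweighted inequality. We have not seen this splitting elsewhere.

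The other ingredients are borrowed. The maximal estimate of Section~\ref{sec:maximal} is Lerner's proof \cite{L} of Buckley's theorem, run with the modified maximal operator of Nazarov, Treil and Volberg \cite{NTV}. Grouping scales by their weighted measure is a classical device for weak-type estimates with $p<q$, associated with Gabidzashvili and Kokilashvili; see \cite{GGKK,SW}. Division of a bilinear form into two symmetric halves is familiar from proofs of testing theorems, e.g.\ \cite{T}, where it depends on the functions. That two maximal estimates should suffice is suggested by \cite{CM}. Finally, our example is a truncated, discrete variant of the power weights of \cite{K}, and its balls are selected in the same manner as there.

\bigskip

\noindent
After fixing the notation, we state the theorem in Section~\ref{sec:main} and prove a maximal estimate in Section~\ref{sec:maximal}. Section~\ref{sec:reduction} reduces the upper bound to a pointwise inequality, which is established in Section~\ref{sec:hedberg}. Optimality is the subject of Section~\ref{sec:example}.

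\section{Preliminaries}

\subsection{Set-up}
Throughout, $(X,\rho,\mu)$ is a space of homogeneous type. Thus $\rho$ is a quasi-metric, with $\rho(x,y)\le\kappa(\rho(x,z)+\rho(z,y))$, and $\mu$ is a Borel measure for which the balls $B(x,r)=\{y\colon\rho(x,y)<r\}$ are measurable and
\[0<\mu(B(x,2r))\le C_\mu\,\mu(B(x,r))<\infty\qquad(x\in X,\ r>0).\]
Atoms are allowed, and $\mu(X)$ may be finite. Each ball comes with a centre and a radius, and $aB(x,r):=B(x,ar)$. Implicit constants depend only on $\kappa$, $C_\mu$ and the exponents.

By the metrization theorem of Mac\'ias and Segovia \cite{MS} (see \cite[Proposition 14.5]{He}), there are $\varepsilon=\varepsilon(\kappa)>0$ and a metric $d$ with $d\approx\rho^\varepsilon$. A $d$-ball of radius $r$ lies between two concentric $\rho$-balls of radii comparable to $r^{1/\varepsilon}$, and conversely. Hence $\mu$ is doubling for $d$, and the weight constant and the kernel defined below change only by bounded factors when $\rho$ is replaced by $d$. \emph{We therefore assume that $\rho$ is a metric.} Note that $X$ is separable, since a disjoint family of balls is countable.

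\subsection{Weights}
A weight is a measurable function with values in $(0,\infty)$, and we identify it with the measure that has this density with respect to $\mu$. For $1<p<q<\infty$ and a weight $w$ we write
\[v:=w^q,\qquad\sigma:=w^{-p'},\qquad [w]_{A_{p,q}}:=\sup_B\frac{v(B)}{\mu(B)}\left(\frac{\sigma(B)}{\mu(B)}\right)^{q/p'}.\]
If the supremum is finite, then $w\in A_{p,q}$, and we put $A:=[w]_{A_{p,q}}^{1/q}$. H\"older's inequality gives $A\ge1$. With $\gamma=1/p-1/q$ we have $1/q+1/p'=1-\gamma$, so that
\begin{equation}\label{eq:A}
v(B)^{1/q}\sigma(B)^{1/p'}\le A\,\mu(B)^{1-\gamma}\quad\text{for all balls }B.
\end{equation}
The substitution
\begin{equation}\label{eq:dual}
(w,p,q)\mapsto(w^{-1},q',p')
\end{equation}
interchanges $v$ with $\sigma$ and $q$ with $p'$, and it preserves $\gamma$ and $A$.

\subsection{The maximal theorem}
Let $\nu$ be a Borel measure that is positive and finite on balls, not necessarily doubling, and set
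\[M_\nu f(x):=\sup_{B\ni x}\frac1{\nu(3B)}\int_B|f|\,d\nu .\]
The following fact is standard \cite{NTV,S}.

\begin{lemma}\label{lem:max}
The operator $M_\nu$ maps $L^1(\nu)$ to $L^{1,\infty}(\nu)$ with constant $1$, and it is bounded on $L^s(\nu)$, $1<s<\infty$, with a constant depending only on $s$.
\end{lemma}

\begin{proof}
By separability, $\{M_\nu f>\lambda\}$ is a countable union of balls with $\nu(3B)<\lambda^{-1}\int_B|f|\,d\nu$. Any finite collection of these has a disjoint subcollection whose triples cover its union, so this union has measure at most $\lambda^{-1}\|f\|_{L^1(\nu)}$. This gives the weak-type bound. Now interpolate with the trivial bound on $L^\infty(\nu)$.
\end{proof}

\section{The operator and the main result}\label{sec:main}

For $0<\gamma<1$, the fractional integral of \cite{K} is
\[T_\gamma f(x):=\int_{X\setminus\{x\}}K_\gamma(x,y)f(y)\,d\mu(y)+\mu(\{x\})^\gamma f(x),\qquad K_\gamma(x,y):=\mu\big(B(x,\rho(x,y))\big)^{\gamma-1}.\]
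By doubling, $K_\gamma(x,y)\approx K_\gamma(y,x)$. In $\R^n$ with Lebesgue measure, $T_{\alpha/n}$ is a constant multiple of $I_\alpha$.

\begin{theorem}[Kairema]\label{thm:main}
Let $0<\gamma<1$ and $1<p<q<\infty$ with $1/p-1/q=\gamma$. In any space of homogeneous type, every $w\in A_{p,q}$ satisfies
\[\|T_\gamma\|_{L^p(w^p)\to L^q(w^q)}\lesssim[w]_{A_{p,q}}^{(1-\gamma)\max\{1,\frac{p'}{q}\}}.\]
If $X$ is infinite, the bound is optimal, as made precise in Proposition~\ref{prop:sharp}.
\end{theorem}

The exponents are fixed from now on, and so is $w\in A_{p,q}$ until Section~\ref{sec:example}.

\section{A preliminary maximal estimate}\label{sec:maximal}

The role of the Hardy--Littlewood operator in Hedberg's argument will be played by
\[\M f(x):=\sup_{B\ni x}\frac{1}{v(3B)^{1/p}\,\sigma(3B)^{1/p'}}\int_B|f|\,d\sigma .\]

\begin{lemma}\label{lem:lerner}
$\displaystyle\int_X(\M f)^p\,dv\lesssim A^{p'}\int_X|f|^p\,d\sigma$.
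\end{lemma}

\begin{proof}
Let $s:=1+p'/q=(1-\gamma)p'$. Then $v^{1-s}=\sigma$ pointwise, while \eqref{eq:A} and doubling give
\[\sigma(3B)\lesssim A^{p'}\mu(B)^s\,v(3B)^{1-s}.\]
Put $G:=(M_\sigma f)^{p/s}v^{-1}$. Given a ball $B\ni x$, let $a:=\sigma(3B)^{-1}\int_B|f|\,d\sigma$. Since $a\le M_\sigma f$ on $B$, we have $a^{p/s}\mu(B)\le\int_BG\,dv$. The $p$th power of the expression in the definition of $\M f(x)$ is
\[\frac{\sigma(3B)}{v(3B)}\,a^p\lesssim A^{p'}\left(\frac{a^{p/s}\mu(B)}{v(3B)}\right)^s\le A^{p'}\big(M_vG(x)\big)^s.\]
Two applications of Lemma~\ref{lem:max} now yield
\[\int_X(\M f)^p\,dv\lesssim A^{p'}\int_XG^s\,dv=A^{p'}\int_X(M_\sigma f)^p\,d\sigma\lesssim A^{p'}\int_X|f|^p\,d\sigma.\qedhere\]
\end{proof}

\section{First step of the proof: reduction to one half of the kernel}\label{sec:reduction}

For $x\ne y$, define
\[V(x,y):=v\big(B(x,7\rho(x,y))\big),\qquad S(x,y):=\sigma\big(B(y,7\rho(x,y))\big),\qquad L:=V^{-1/q}S^{-1/p'}.\]
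Both balls lie in $B(x,8\rho(x,y))$, so \eqref{eq:A} and doubling show that
\begin{equation}\label{eq:kernel}
K_\gamma(x,y)\lesssim A\,L(x,y).
\end{equation}
Next, consider the radii at which these two measures have at most doubled:
\[I(x,y):=\{R>0\colon v(B(x,R))\le2V(x,y)\},\qquad J(x,y):=\{R>0\colon\sigma(B(y,R))\le2S(x,y)\}.\]
These are intervals with left endpoint $0$, so one of them contains the other. Thus every pair $(x,y)$ with $x\neq y$ belongs to at least one of the sets
\[E:=\{(x,y)\colon I(x,y)\subseteq J(x,y)\},\qquad E':=\{(x,y)\colon J(x,y)\subseteq I(x,y)\}.\]
All these objects are Borel measurable. Indeed, the measure of $B(x,R)$ is lower semicontinuous in $(x,R)$ and left continuous in $R$, so the inclusions may be tested on rational $R$. For $f\ge0$, let
\[Uf(x):=\int_{\{y\colon(x,y)\in E\}}L(x,y)f(y)\,d\sigma(y),\]
and define $U'f$ in the same way with $E'$ in place of $E$.

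\begin{mainlemma}\label{lem:main}
If $f\ge0$ and $\|f\|_{L^p(\sigma)}=1$, then $Uf(x)\lesssim(\M f(x))^{p/q}$ for all $x\in X$.
\end{mainlemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main} assuming Main lemma~\ref{lem:main}]
Raising the pointwise inequality to the power $q$ and using Lemma~\ref{lem:lerner}, we get
\[\|U\|_{L^p(\sigma)\to L^q(v)}\lesssim A^{p'/q}.\]
The substitution \eqref{eq:dual}, together with the exchange of $x$ and $y$, interchanges $V$ with $S$ and $I$ with $J$. It therefore preserves $L$ and turns $U$ into the adjoint of $U'$. Hence the same estimate gives
\[\|U'\|_{L^p(\sigma)\to L^q(v)}=\|(U')^*\|_{L^{q'}(v)\to L^{p'}(\sigma)}\lesssim A^{q/p'}.\]
The diagonal part $Dh(x):=\mu(\{x\})^\gamma h(x)$ has norm at most $1$. Indeed, summing over the atoms and using $\ell^p\subseteq\ell^q$,
\[\|Dh\|_{L^q(w^q)}=\Big(\sum_x\big(|h(x)|\,w(x)\,\mu(\{x\})^{1/p}\big)^q\Big)^{1/q}\le\|h\|_{L^p(w^p)}.\]
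Finally, $f\mapsto f\sigma$ is an isometry of $L^p(\sigma)$ onto $L^p(w^p)$, and by \eqref{eq:kernel},
\begin{equation}\label{eq:split}
|T_\gamma(f\sigma)|\lesssim D(|f|\sigma)+A\,U|f|+A\,U'|f|.
\end{equation}
Since $A\geq1$, we conclude that
\[\|T_\gamma\|_{L^p(w^p)\to L^q(w^q)}\lesssim A^{1+p'/q}+A^{1+q/p'}=[w]_{A_{p,q}}^{(1-\gamma)p'/q}+[w]_{A_{p,q}}^{1-\gamma}.\qedhere\]
\end{proof}

\section{Proof of the pointwise inequality via Hedberg's method}\label{sec:hedberg}

\begin{proof}[Proof of Main lemma~\ref{lem:main}]
Fix $x$ with $\M f(x)<\infty$, and note that $\M f(x)>0$. Divide the domain of integration into the sets
\[Y_k:=\{y\colon(x,y)\in E,\ 2^k\le V(x,y)<2^{k+1}\},\qquad k\in\Z.\]
Take $z\in Y_k$, and put $r:=\rho(x,z)$ and $B:=B(x,2r)$. Then
\begin{equation}\label{eq:v}
v(3B)\le v(B(x,7r))=V(x,z)<2^{k+1}.
\end{equation}
Let $y\in Y_k$ with $\rho(x,y)\le r$. As $2^{k+1}\le2V(x,y)$, we see from \eqref{eq:v} that $7r\in I(x,y)$. By the definition of $E$, also $7r\in J(x,y)$. Since $3B\subseteq B(y,7r)$, it follows that $\sigma(3B)\le2S(x,y)$, and so
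\[L(x,y)\lesssim2^{-k/q}\sigma(3B)^{-1/p'}.\]
All such $y$ lie in $B$. Therefore
\[\int_{\{y\in Y_k\colon\rho(x,y)\le r\}}L(x,y)f(y)\,d\sigma(y)\lesssim\frac{2^{-k/q}}{\sigma(3B)^{1/p'}}\int_Bf\,d\sigma\lesssim2^{-k/q}\min\{1,\,2^{k/p}\M f(x)\},\]
where the first bound in the minimum is H\"older's inequality, and the second comes from \eqref{eq:v} and the definition of $\M$.

The right side is independent of $z$. Choose $z$ to maximize $\rho(x,z)$ over $Y_k$ if this is possible, and otherwise let $\rho(x,z)$ increase to its supremum and use monotone convergence. In either case, the same bound holds for the integral over all of $Y_k$. Summing over $k$, and splitting the series at $2^k=(\M f(x))^{-p}$, we obtain
\[Uf(x)\lesssim\sum_{k\in\Z}\min\{2^{-k/q},\,2^{k\gamma}\M f(x)\}\lesssim(\M f(x))^{p/q},\]
because $\gamma>0$ and $1-\gamma p=p/q$.
\end{proof}

\begin{remark}
The weak-type bound of \cite{K} for $p>1$ comes at no extra cost. By H\"older's inequality, $(\M f)^p\le M_v(|f|^p\sigma/v)$. Hence Main lemma~\ref{lem:main} and the weak-type part of Lemma~\ref{lem:max} give $\|U\|_{L^p(\sigma)\to L^{q,\infty}(v)}\lesssim1$. Keeping the strong bounds for $D$ and $U'$ in \eqref{eq:split}, we find that
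\[\|T_\gamma\|_{L^p(w^p)\to L^{q,\infty}(w^q)}\lesssim A^{1+q/p'}=[w]_{A_{p,q}}^{1-\gamma}.\]
\end{remark}

\section{Sharpness of the bound}\label{sec:example}

It remains to show that the exponents are attained.

\begin{proposition}\label{prop:sharp}
Suppose that $X$ is infinite. For every $0<t<1$ there are weights $w_t$ and $\tilde w_t$ with $[w_t]_{A_{p,q}}\approx[\tilde w_t]_{A_{p,q}}\approx1/t$ such that
\[\|T_\gamma\|_{L^p(w_t^p)\to L^{q,\infty}(w_t^q)}\gtrsim[w_t]_{A_{p,q}}^{1-\gamma},\qquad
\|T_\gamma\|_{L^p(\tilde w_t^p)\to L^q(\tilde w_t^q)}\gtrsim[\tilde w_t]_{A_{p,q}}^{(1-\gamma)p'/q}.\]
In particular, if $\phi$ is increasing and $\phi([w]_{A_{p,q}})$ bounds the strong-type norm for all $w\in A_{p,q}$, then $\phi(\lambda)\gtrsim\lambda^{(1-\gamma)\max\{1,p'/q\}}$ for large $\lambda$. The same holds for the weak-type norm with the exponent $1-\gamma$.
\end{proposition}

Both families come from a single example.

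\begin{lemma}\label{lem:example}
If $X$ is infinite, then for every integer $N\ge1$ there is a weight $w$ with
\[[w]_{A_{p,q}}\approx N\quad\text{and}\quad\|T_\gamma\|_{L^p(w^p)\to L^{q,\infty}(w^q)}\gtrsim N^{1-\gamma}.\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:sharp} assuming Lemma~\ref{lem:example}]
For $w_t$, take $N=\lceil1/t\rceil$. For $\tilde w_t$, apply the lemma with the exponents $(q',p')$ and $N=\lceil t^{-p'/q}\rceil$, and let $\tilde w_t$ be the reciprocal of the resulting weight. By the invariance of $A$ under \eqref{eq:dual}, we have $[\tilde w_t]_{A_{p,q}}\approx N^{q/p'}\approx1/t$. Since $K_\gamma(x,y)\approx K_\gamma(y,x)$, duality gives
\[\|T_\gamma\|_{L^p(\tilde w_t^p)\to L^q(\tilde w_t^q)}\approx\|T_\gamma\|_{L^{q'}(\tilde w_t^{-q'})\to L^{p'}(\tilde w_t^{-p'})}\gtrsim N^{1-\gamma}\approx t^{-(1-\gamma)p'/q}.\]
For the claims about $\phi$, choose $C$ so that both weight constants are at most $C/t$, take $t=C/\lambda$, and recall that the strong-type norm dominates the weak-type norm.
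\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:example}]
\textit{Step 1: The weight.} Since $X$ is infinite, it contains a finite family of more than $(2C_\mu)^{2N}$ disjoint balls. Let $B_0$ be one of least measure, so that $\mu(X)>(2C_\mu)^{2N}\mu(B_0)$. For $0\le j<2N$, let $B_{j+1}$ be the first of the balls $2B_j,4B_j,\dots$ whose measure is at least $2\mu(B_j)$. Writing $m_j:=\mu(B_j)$, we have by minimality
\[2m_j\le m_{j+1}\le2C_\mu m_j.\]
Inductively, this shows that $2m_j<\mu(X)$ for $j<2N$, so each choice is possible. The radii of the balls satisfy $r_{j+1}\ge2r_j$.

With $B_{-1}:=\emptyset$, define $m:=m_j$ on $B_j\setminus B_{j-1}$ for $0\le j\le2N$, and $m:=m_{2N}$ outside $B_{2N}$. Let $w:=m^{-1/q}$. Then $v=1/m$, $\sigma=m^{p'/q}$, and
\begin{equation}\label{eq:annuli}
\tfrac12\le v(B_j\setminus B_{j-1})\le1\qquad(0\le j\le2N).
\end{equation}

\textit{Step 2: The weight constant.} We have $v(B_{2N})\ge N$, and $m=m_{2N}$ on at least half of $B_{2N}$. Testing with this ball gives $[w]_{A_{p,q}}\gtrsim N$.

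Conversely, let $B$ be a ball of radius $r$, and let $m_j$ be the maximum of $m$ on $B$. Then $(\sigma(B)/\mu(B))^{q/p'}\le m_j$, so it suffices to show that $m_jv(B)/\mu(B)\lesssim N$. If $j\le1$, or if $m\ge m_{j-1}$ on $B$, this quantity is at most $2C_\mu$. Otherwise $B$ meets both $B_{j-2}$ and $X\setminus B_{j-1}$, so $2r>r_{j-1}-r_{j-2}\ge r_{j-1}/2$. It follows that $B_{j-1}\subseteq7B$, whence $m_j\lesssim\mu(B)$. By \eqref{eq:annuli},
\[\frac{m_j\,v(B)}{\mu(B)}\le\frac{m_j}{\mu(B)}\left(v(B_{2N})+\frac{\mu(B)}{m_{2N}}\right)\lesssim N.\]

\textit{Step 3: The test function.} Let $f:=m^{-\gamma}\chi_{B_{2N}\setminus B_N}$. Since $\gamma p+p/q=1$,
\[\|f\|_{L^p(w^p)}^p=v(B_{2N}\setminus B_N)\le N.\]
If $x\in B_N$ and $y\in B_j\setminus B_{j-1}$ with $N<j\le 2N$, then $B(x,\rho(x,y))\subseteq3B_j$, and so $K_\gamma(x,y)\gtrsim m(y)^{\gamma-1}$. Thus $T_\gamma f\gtrsim v(B_{2N}\setminus B_N)\ge N/2$ on $B_N$. As also $v(B_N)\ge N/2$,
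\[\frac{\|T_\gamma f\|_{L^{q,\infty}(w^q)}}{\|f\|_{L^p(w^p)}}\gtrsim N^{1+1/q-1/p}=N^{1-\gamma}.\]
This proves the lemma, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
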